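# Exact finite-size scaling of the interfacial adsorption of the Blume–Capel model along its first-order line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interfacial adsorption $W$ of the square-lattice Blume–Capel model by rigorous methods, at every point of its first-order transition line. Scaling arguments and simulations have indicated that $W$ grows linearly with the size $L$ of a square system. For periodic lateral boundaries we prove this law and find its amplitude: $W/L$ tends to one third of the jump in the vacancy density. We also obtain in closed form the vacancy and magnetization profiles, the distribution of the adsorbed amount, and the finite-size scaling function. If the interface is instead pinned at the midpoints of two sides, the linear law fails and $W\le CL^{1/2}(\ln L)^{3/2}$. The proofs combine reflection positivity with monotonicity and use no low-temperature expansion.

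---

When two phases meet under conditions where a third is stable, or nearly so, a film of the third may intrude between them. The effect is familiar in fluid mixtures and is closely related to the wetting of a wall [1]. Lattice models with three or more spin states show it in a simple form. Two different states are imposed on opposite boundaries, and the remaining states accumulate at the resulting interface. Their excess per unit length is the interfacial adsorption $W$ [2].

For the Blume–Capel model, the first simulations and the scaling theory are due to Selke, Yeomans, Huse and Kroll [3,4]. They predicted $W\sim L^x$ with $x=1$ for an $L\times L$ system at a first-order transition. Fytas, Mainou, Theodorakis and Malakis [5] later measured $x=1.00(2)$ at one point of the transition line, using $L\le96$. Field theory predicts that the disordered phase wets the interface near the tricritical point, and that a film with pinned ends has width of order $L^{1/2}$ [6].

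Rigorous work on this interface includes a low-temperature construction of the interface tension [7], an inequality between the tensions [8], and a description of the thin film that forms when the disordered phase is unstable [9]. None of these gives the size dependence of $W$ at coexistence. The closest result concerns the Potts model with $q>4$, for which Dober, Glazman and Ott [10] proved that a pinned film is bounded by two non-intersecting Brownian bridges. Their proof uses an exact mapping at the self-dual point, and no such mapping is known for the Blume–Capel model.

The present work has two objectives. For periodic sides, we replace the numerical exponent by an exact asymptotic law that holds on the whole first-order line. The result agrees with the picture of freely translating interfaces [11], which Borgs and Imbrie [12] established for long cylinders at low temperature. For fixed sides, we show that the linear law is false.

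The model [13] has spins $S_i\in\{-1,0,1\}$ on the square lattice and Hamiltonian

$$
\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j+\Delta\sum_iS_i^2,\qquad J>0 .\tag{1}
$$

We set $k_{\rm B}=1$. Let $m$ and $\rho_+$ be the magnetization and the density of vacancies ($S_i=0$) in the infinite-volume state with boundary spins $+1$. Let $\rho_0$ be the vacancy density in the state with boundary spins $0$. A *first-order point* $(\Delta^*,T^*)$ is a point of the ferromagnetic–paramagnetic phase boundary at which $m>0$. The low-temperature part of the boundary consists of such points [14], and numerically they extend to $(\Delta,T)\approx(1.966,0.608)J$ [15]. We fix any one of them.

We consider two geometries. The *cylinder* has $L$ periodic columns and $M$ rows, between two fixed rows called walls. The *box* has $L\times L$ sites, with $L$ even and all four sides fixed. In the case $[1:1]$ every fixed spin is $+1$. In the case $[1:-1]$ the bottom wall of the cylinder, or the lower half of the boundary of the box, is changed to $-1$. As in Refs. [3,5],

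$$
W=\frac1L\sum_i\left[\langle\delta_{0,S_i}\rangle_{[1:-1]}-\langle\delta_{0,S_i}\rangle_{[1:1]}\right].\tag{2}
$$

**Theorem 1 (periodic sides).** *Fix $a>0$ and let $L\to\infty$ with*

$$
M\le aL,\qquad \frac{M}{L^{1/2}(\ln L)^{3/2}}\to\infty .\tag{3}
$$

*At every first-order point,*

$$
\frac WM\to\frac{\rho_0-\rho_+}{3}>0 .\tag{4}
$$

*In the case $[1:-1]$, a site $i$ at height $\lfloor uM\rfloor$, $0<u<1$, satisfies*

$$
\langle\delta_{0,S_i}\rangle\to\rho_++2u(1-u)(\rho_0-\rho_+),\qquad \langle S_i\rangle\to m(2u-1).\tag{5}
$$

*The fraction of vacant sites converges in distribution to $\rho_++(\rho_0-\rho_+)w$, where $w$ has density $2(1-w)$ on $[0,1]$. Finally, at $T=T^*$ and $\Delta=\Delta^*-sT^*/[(\rho_0-\rho_+)LM]$ with $s$ fixed,*

$$
\frac{W}{M}\to(\rho_0-\rho_+)\,\Phi(s),\qquad \Phi(s)=\frac2s-\frac{1-e^{-s}}{s-1+e^{-s}},\qquad\Phi(0)=\frac13 .\tag{6}
$$

**Theorem 2 (fixed sides).** *At every first-order point, the adsorption in the box satisfies*

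$$
0\le W\le CL^{1/2}(\ln L)^{3/2}.\tag{7}
$$

Here and below, $c$ and $C$ are positive constants that depend only on the first-order point and on $a$. They may change from line to line.

After setting up our tools, we prove three lemmas. They show that the pure phases remain stable on a cylinder, that interfaces are flat, and that a single interface has a uniformly distributed height. Both theorems then follow by monotonicity.

Our main tool is a refinement of the dilute random-cluster representation [16], in the spirit of the metric-graph and absolute-value constructions of Ref. [17]. Place an extra spin $S_e\in\{-1,0,1\}$ at the midpoint of each bond. We call sites and midpoints *nodes*, and half-bonds *links*. With $K=J/T$, define $0<\theta<\phi<\pi/2$ by

$$
\cos\phi=\frac{e^{-K/2}}{\sqrt{\cosh K}},\qquad \cos(\phi-\theta)=\frac1{\sqrt{\cosh K}} .
$$

A link $(i,e)$ has weight zero if $S_iS_e=-1$, and otherwise has weight $A_{|S_i||S_e|}$, where

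$$
A_{00}=\cos\theta,\quad A_{01}=\frac{\sin\theta}{\sqrt2},\quad A_{10}=\sqrt{\cosh K}\cos\phi,\quad A_{11}=\sqrt{2\cosh K}\sin\phi .\tag{8}
$$

These weights satisfy

$$
A_{10}^2=e^{-K},\qquad A_{10}^2+A_{11}^2=e^K,\qquad A_{00}A_{10}+A_{01}A_{11}=A_{00}^2+2A_{01}^2=1 .
$$

Summing over $S_e$ therefore restores the factor $e^{KS_iS_j}$. Moreover,

$$
\kappa\equiv \frac{A_{00}A_{11}}{A_{01}A_{10}}=\frac{2\tan\phi}{\tan\theta}>2 .
$$

A node $v$ is *occupied* if $\eta_v\equiv|S_v|=1$, and *vacant* otherwise. Occupied paths and plus paths follow links. Vacant paths and non-plus paths may step between any two nodes of a common plaquette. A *defect path* of the phase $b$ is a vacant path if $b=\pm$, and an occupied path if $b=0$.

A *domain* $\Lambda$ is a finite set of nodes without holes. On a cylinder, this means that every component of its complement contains a wall. We write $P^b_\Lambda$ and $Z^b_\Lambda$ for the measure and the partition function with all outside nodes equal to $b$. The representation has four basic properties.

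(a) *Spin order.* Since $\kappa>1$, the link weights satisfy the FKG lattice condition for the order $-1<0<1$. The spins therefore increase stochastically with the boundary values [18].

(b) *Occupation order.* Suppose that no fixed spin is $-1$. Summing over signs gives a factor $2$ for each occupied cluster that avoids the fixed nodes. Merge the fixed plus nodes into one. Up to a constant, the number of clusters is then the number of occupied nodes, minus the number of occupied links, plus the number of independent cycles. Apart from one-node factors, $\eta$ thus has weight $(\kappa/2)^{\#\text{links}}\,2^{\#\text{cycles}}$. Both exponents are supermodular, so $\eta$ satisfies the lattice condition. In particular, the boundary values $0$ and $+$ give the least and the greatest occupations, and defects in $P_\Lambda^b$ become more likely as $\Lambda$ grows.

(c) *Exploration.* Reveal the exterior of a region, all clusters of nodes different from $b$ that meet the exterior, and their neighbors. What remains is a domain carrying $P^b$. For statements about $\eta$ in a simply connected region with $b=+$, it suffices to reveal the vacant clusters, because each remaining component then has a connected occupied boundary.

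(d) *Finite energy.* Setting $n$ nodes equal to $b$, and emptying any neighbors of opposite sign, changes weights by a factor of at most $e^{Cn}$.

We use two published theorems. Call a bond open if all three of its nodes are occupied. Between equal nonzero spins this has probability $1-e^{-2K}$, so the open bonds are those of the dilute random-cluster model.

(I) At a first-order point, the discontinuous case of the quadrichotomy of Gunaratnam, Krachun and Panagiotis holds [14, Sec. 6]. In the square $[-2n,2n]^2$, an open crossing of $[-n,n]^2$ has probability at most $e^{-cn}$ with boundary value $0$, and at least $1-e^{-cn}$ with boundary value $+$.

(II) Köhler-Schindler and Tassion [19, Theorem 1] consider any positively associated bond measure with the symmetries of $\mathbb Z^2$. They show that a positive lower bound for crossing a rectangle in the short direction implies one for the long direction. The new bound depends only on the old one and on the aspect ratio.

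From (I) we obtain, for every planar domain,

$$
P^b_\Lambda(\text{a defect path leads from }v\text{ to distance }n)\le Ce^{-cn}.\tag{9}
$$

To see this, let $u_n$ be the left side when $v$ is a site and $\Lambda$ is the square $B_{n+2}(v)$ of radius $n+2$. By symmetry and (b), $(u_n/4)^2$ is at most the probability of a defect crossing in (I), so $u_n$ decays exponentially. In a general domain, exploration from outside $B_{n+2}(v)$ shows that the defect cluster of $v$ has radius in $[n,n+1)$ with probability at most $u_n$. Summing over radii gives (9). Midpoints are covered by (d).

Next we express the free energy as a sum of nearly local terms. Give a weight $e^{-t}$ to each node with $\eta_v\ne|b|$. Only the constant configuration survives as $t\to\infty$, so

$$
\ln Z_\Lambda^b=\ln(\text{weight of }S\equiv b)+\sum_{v\in\Lambda}q^b_\Lambda(v),\qquad q^b_\Lambda(v)=\int_0^\infty P^{b,t}_\Lambda(\eta_v\ne|b|)\,dt.\tag{10}
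$$

The integrand is at most $Ce^{-t}$ and increases with $\Lambda$. By (b) and (c), replacing $\Lambda$ by $\Lambda\cap B_n(v)$ lowers it by at most the probability that a defect path from $v$ leaves $B_n(v)$. That probability decreases with $t$. Hence

$$
0\le q^b_\Lambda(v)-q^b_{\Lambda\cap B_n(v)}(v)\le Ce^{-cn}.\tag{11}
$$

In the whole plane, the right side of (10) contributes $p=\lim(\ln Z)/(\text{number of sites})$ per unit cell. This number is the same for every $b$. The same exploration shows that local averages approach their bulk values away from the boundary of a domain, and that distant spins decorrelate.

We also note that $\rho_0>\rho_+$. The occupation laws of the two bulk states are ordered by (b) and distinct by (9). Since $\kappa>2$, the conditional occupation probability of a site increases strictly with the adjacent midpoints. The two site densities must therefore differ.

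We now turn to the cylinder, where periodic boundaries prevent a direct comparison with the plane. Let $V$ be the column-to-column transfer matrix. It has dimension at most $e^{CM}$. It is symmetric and positive semidefinite, because the sum over horizontal midpoints writes it as a matrix times its transpose. A *slab* is the region between two columns. For an event $E$ in a slab of width $k$, let $V[E]$ be $V^k$ restricted to configurations in $E$. The mirror image of $E$ then has matrix $V[E]^{\mathsf T}$.

**Lemma 1 (pure phases).** *Equations (9) and (11) also hold for domains in a cylinder with $M\le aL$, provided $n\le L/5$.*

*Proof.* It suffices to prove (9). By (b), we may take the whole cylinder, with $M=\lfloor aL\rfloor$ and both walls equal to $b$.

*Step 1.* We show that the partition function of the $n\times n$ torus satisfies

$$
Z_{\rm tor}\le Ce^{pn^2}.\tag{12}
$$

Cover the torus by a bounded number of squares of side about $n/10$. For $b'\in\{0,+\}$, let $G_{b'}$ be the event that no square is joined, by a defect path of phase $b'$, to the outside of the concentric square three times as large.

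Extend the open bonds periodically to $\mathbb Z^2$. Both this configuration and its dual satisfy the hypotheses of (II), and one of them has short crossings with probability at least $1/2$. By (II) and the FKG inequality, that one has circuits in all the annuli with probability at least $c$. Thus $P(G_{b'})\ge c$ for one value of $b'$.

Apply the integration in (10) to the torus partition function restricted to $G_{b'}$. Given a node $v$, explore the defect clusters from outside the large square belonging to a small square that contains $v$. On $G_{b'}$, this leaves $v$ in a planar domain with the occupation law of $P^{b',t}$. The remaining requirements of $G_{b'}$ only suppress defects, by FKG. The integrand is therefore at most its value in the whole plane. At most two constant configurations survive as $t\to\infty$, so $P(G_{b'})Z_{\rm tor}\le2e^{pn^2}$. This proves (12).

*Step 2.* Let $\lambda_M$ be the largest eigenvalue of $V=V_M$. Equations (10) and (11), applied to long rectangles, show that $\ln\lambda_M-pM$ has a finite limit.

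Put $k=\lfloor L/4\rfloor$, $n=L-k$ and $\ell=\lceil\sqrt L\,\rceil$. Up to a factor independent of $M$, the trace $\operatorname{Tr}V_M^n$ is a diagonal element of a power of the row-to-row transfer matrix. That matrix is also positive semidefinite, and its largest eigenvalue is at most $Z_{\rm tor}^{1/n}$. Removing $M-\ell$ rows gives

$$
\operatorname{Tr}V_M^n\le Z_{\rm tor}^{(M-\ell)/n}\operatorname{Tr}V_\ell^n\le Ce^{pn(M-\ell)}e^{C\ell}\lambda_\ell^n=e^{o(L)}\lambda_M^n .\tag{13}
$$

*Step 3.* Let $E$ be the event that a defect path crosses a slab of width $k$ between two specified endpoints. Every configuration counted by $\operatorname{Tr}(V[E]V[E]^{\mathsf T})^N$ has a defect path around a cylinder of circumference $2Nk$. Set one column equal to $b$, at a cost $e^{CM}$, and apply the planar bound (9). The trace is then at most $e^{CM}\lambda_M^{2Nk}e^{-2cNk}$.

Letting $N\to\infty$ gives $\|V[E]\|\le\lambda_M^ke^{-ck}$. By (13),

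$$
P(E)\le\frac{\|V[E]\|\operatorname{Tr}V^{L-k}}{\lambda_M^L}\le e^{-ck+o(L)} .
$$

There are only $O(M^2)$ choices of endpoints.

Now explore the defect clusters that meet the column opposite to $v$. Except with probability $Ce^{-cL}$, they cross neither adjacent slab. The square $B_{L/5}(v)$ then lies in a planar region with boundary value $b$, where (9) applies. ∎

To describe interfaces, let the top wall be $+$ and the bottom wall be $0$ or $-$. Let $H$ be the set of nodes that can be reached from the bottom wall by plaquette steps avoiding the occupied cluster of the top wall. The boundary of $H$ is the *contour* $\gamma$, a curve that winds once around the cylinder. Its *height* is that of its lowest point, and its *extent* is its vertical range.

Specifying $\gamma$ amounts to three conditions:

- The nodes outside $H$ that share a plaquette with $H$ are plus.
- The nodes of $H$ linked to them are vacant.
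- The plus lining is joined to the top wall.

Given the first two, the third can fail only through a winding vacant circuit above $\gamma$. By Lemma 1 this has probability $O(e^{-cL})$. Up to this relative error, the weight of $\gamma$ is a product of local factors and of the partition functions above and below it. The two regions are independent, with plus and vacant boundary values along $\gamma$, respectively.

If the bottom wall is $-$, we write $\gamma_+=\gamma$ and define $\gamma_-$ symmetrically. These two contours separate three domains, which carry $P^+$, $P^0$ and $P^-$ up to the same error.

From now on $r=\lceil C_0\ln L\rceil$. We choose $C_0$ so large that each event called *negligible* below has probability $O(L^{-5})$.

**Lemma 2 (flatness).** *For $M\le aL$ and either bottom wall,*

$$
P(\gamma\text{ has extent}>t)\le CL(\ln L)^3/t^2 .\tag{14}
$$

*Proof. Step 1.* We need a chessboard estimate [20] valid for arbitrary $L$. Let $E$ be an event in a slab of width $k$, with $r\le k=O(r)$, and let $\bar E$ be its mirror image in an adjacent slab. Suppose that $E\cap\bar E$ has conditional probability at most $\epsilon\le1$, whatever the configuration at distance $2$ or more from the double slab.

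Put $N=\lfloor L/2k\rfloor$ and $L'=2Nk$. Applying the hypothesis in every second double slab gives

$$
\operatorname{Tr}(V[E]V[E]^{\mathsf T})^N\le\epsilon^{\lfloor N/2\rfloor}\operatorname{Tr}V^{L'} .
$$

Hölder's inequality for the Schatten norms then yields, for large $L$,

$$
P(E)\le\frac{\|V[E]\|_{L/k}}{\|V\|_L^k}\le\frac{\|V[E]\|_{2N}}{\|V\|_L^k}\le\epsilon^{1/5}\left(\frac{\|V\|_{L'}}{\|V\|_L}\right)^k\le2\epsilon^{1/5}.\tag{15}
$$

The last step uses $\|V\|_{L'}\le(\dim V)^{1/L'-1/L}\|V\|_L$ and $Mk^2/L^2\to0$.

*Step 2.* We exclude overhangs and steep portions of $\gamma$.

Suppose that $\gamma$, followed around the cylinder, moves backward by more than $2r$. Near the turning point it has an arc of width about $2r$ with both ends on one column. Its linings give an outer path with both ends on a column, and an enclosed inner path of diameter at least $r$. One of the two paths is plus and the other is vacant.

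Let $E$ be this event, with the type and endpoints of the outer path specified. On $E\cap\bar E$, the outer paths form a circuit that surrounds a defect path of diameter $r$. Exploration from outside the double slab and (9) give $\epsilon\le CrMe^{-cr}$. By (15) and a sum over the $O(LM^2)$ choices, such overhangs are negligible.

Next suppose that a rectangle of width $12r$ and height $C_1r$ is crossed vertically by both a plus path and a vacant path. By symmetry, take the plus path to be on the left, and reflect in the right side. On $E\cap\bar E$, a vacant crossing lies between two plus crossings.

Setting the top and bottom rows of the doubled rectangle to plus costs $e^{Cr}$, with $C$ independent of $C_1$. It creates a plus circuit around the vacant path. Thus $\epsilon\le CC_1r^2e^{Cr-cC_1r}$. For large $C_1$, such crossings anywhere in the cylinder are negligible as well.

Outside these events, the part of $\gamma$ in any slab of width $6r$ belongs to a single arc within a slab of width $10r$. It therefore has extent $O(r)$.

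*Step 3.* Let $h_n$ be the lowest height reached by a plus path that crosses the slab $[n-r,n+r]$ from side to side. The plus lining of $\gamma$ contains such a path. By Lemma 1, plus paths of diameter $r$ below $\gamma$ are negligible: in the $0$ domain they are defects, and in the $-$ domain they are surrounded by defects.

Outside a negligible event, $h_n$ is therefore within $Cr$ of the height of every point of $\gamma$ in the slab. It follows that $g(n)=\langle(h_n-h_0)^2\rangle\le Cr^2$ for $n\le4r$.

Let $D$ be the slab matrix weighted by $h_0$. It is symmetric, because $h_0$ is reflection invariant. In an eigenbasis of $V$, with eigenvalues $\mu_\alpha\ge0$,

$$
\langle h_0h_n\rangle=\frac1{\operatorname{Tr}V^L}\sum_{\alpha,\beta}D_{\alpha\beta}^2\,\mu_\alpha^{\,n-2r}\mu_\beta^{\,L-n-2r},\qquad 2r\le n\le L-2r .
$$

Every term is convex in $n$, so $g$ is concave on this interval. Since $g(2r)\ge0$ and $g(4r)\le Cr^2$,

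$$
g(n)\le Crn,\qquad 2r\le n\le L-2r .\tag{16}
$$

This is a periodic version of the Markov-type inequality for reversible chains [21].

Finally, restrict $n$ to multiples of $2r$, and write $h_n-h_0$ as a sum of at most one increment from each dyadic scale. By (16), the expected sum of the squared increments on one scale is at most $CrL$. There are $O(\ln L)$ scales, so

$$
\left\langle\max_n(h_n-h_0)^2\right\rangle\le CrL(\ln L)^2 .
$$

Markov's inequality gives (14). ∎

In the range (3) we can choose $R$ with $L^{1/2}(\ln L)^{3/2}\ll R\ll M$. By Lemma 2, each contour has extent at most $R$ with probability tending to one.

**Lemma 3 (one interface).** *Let the top wall be $+$ and the bottom wall be $0$. In the range (3), the height of $\gamma$ divided by $M$ converges in distribution to a uniform variable on $[0,1]$.*

*Proof. Step 1.* Call a contour *inner* if it stays at distance at least $3r$ from both walls. Apply (10) to the domains above and below it, and truncate every term at distance $r$ by Lemma 1. The total error is $o(1)$.

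Now translate the contour vertically to another inner position. The terms near the walls are unchanged, and the terms in the rows near the contour move with it. Every other row contributes $pL+o(1/M)$, whichever phase occupies it. Hence all inner translates of a contour have the same probability, up to a uniform factor $1+o(1)$.

*Step 2.* It remains to exclude binding to a wall. Let $P'$ be the measure with the top wall raised by $5r$ rows. Define two events:

- $F$: no occupied path of the original free nodes descends from their topmost layer to height $M-2R$.
- $G$: the raised wall is joined, within the rows above $M$, to an occupied winding circuit below height $M+r$.

The event $F$ is decreasing in $\eta$. In the original cylinder it holds whenever $\gamma$ lies above $M-2R$. The event $G$ does not involve the original free nodes. Since a plus wall gives the greatest occupations, $P(F)\le P'(F\mid G)$.

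On $F\cap G$, the contour lies between the heights $M-2R-1$ and $M+r$. Conversely, given any contour below $M-1$, the event $G$ has probability $1-o(1)$ by Lemma 1. Therefore

$$
P(F)\le(1+o(1))\,\frac{P'(\gamma\text{ lies between }M-2R-1\text{ and }M+r)}{P'(\gamma\text{ lies below }M-1)}\le\frac{CR}M .\tag{17}
$$

For the last inequality, apply Step 1 to $P'$. A contour shape counted in the numerator has $O(R)$ positions there, all inner. It has at least $M/2$ inner positions in the denominator.

For the bottom wall, lower it by $5r$ rows. Let $F$ be the increasing event that the top wall is joined, through the original free nodes, to an occupied winding circuit below height $2R$. Let $G$ be the existence of a vacant winding circuit between heights $-r$ and $0$. A vacant wall gives the least occupations, so again $P(F)\le P'(F\mid G)$. On $F\cap G$ the contour lies between $-r$ and $2R$, and the same count gives $P(F)\le CR/M$.

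With probability tending to one, the contour is thus inner and has extent at most $R$. Given its shape, Step 1 makes its height asymptotically uniform on an interval of length $M-o(M)$. ∎

We can now treat the two interfaces that bound the adsorbed film. Each acts as a vacant wall for the other, so Lemma 3 also prevents them from binding to each other.

*Proof of Theorem 1.* Let $Y_\pm$ be the heights of $\gamma_\pm$. Condition on a contour $\gamma_-$ of extent at most $R$. By (b), the occupations above it lie stochastically between those of two cylinders with flat vacant walls, placed just below $Y_-$ and just above $Y_-+R$. The height $Y_+$ is a decreasing function of these occupations.

If $M-Y_-$ is at least a fixed fraction of $M$, Lemma 3 applies to both cylinders and makes $Y_+$ asymptotically uniform on $[Y_-,M]$. If $M-Y_-=o(M)$, the same statement on the scale $M$ is automatic.

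Let $(U_-,U_+)$ be any subsequential limit in distribution of $(Y_-,Y_+)/M$. We have shown that, given $U_-$, the variable $U_+$ is uniform on $[U_-,1]$. By symmetry, given $U_+$, the variable $U_-$ is uniform on $[0,U_+]$. The law of $U_+$ is therefore invariant under the random map

$$
u\mapsto1-\xi_2(1-\xi_1u),
$$

where $\xi_1,\xi_2$ are independent and uniform on $[0,1]$. This map contracts distances by $1/4$ on average, so its invariant law is unique. The uniform law on the triangle $0\le U_-\le U_+\le1$ has both required conditional laws. It is therefore the limit.

Given the contours, all but $O(LR)$ sites lie deep inside one of three pure domains. A site at height $uM$ lies in the $+$, $0$ or $-$ domain with limiting probabilities $u^2$, $2u(1-u)$ and $(1-u)^2$, respectively. This proves (5).

Distant spins in a pure domain decorrelate, so the fraction of vacant sites converges in distribution to $\rho_++(\rho_0-\rho_+)w$. Here $w=U_+-U_-$ has density $2(1-w)$ and mean $1/3$. In the case $[1:1]$, the fraction converges to $\rho_+$ by Lemma 1. Subtracting the means proves (4).

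The shift of $\Delta$ in (6) multiplies each weight, up to a constant, by $\exp[-sf/(\rho_0-\rho_+)]$, where $f$ is the fraction of vacant sites. This is a bounded continuous function of $f$, so we may pass to the limit. The case $[1:1]$ is unaffected, and

$$
\Phi(s)=\frac{\int_0^1w(1-w)e^{-sw}\,dw}{\int_0^1(1-w)e^{-sw}\,dw}=-\frac{d}{ds}\ln\frac{s-1+e^{-s}}{s^2}.
$$

This is (6). ∎

The last part of our analysis concerns the box. We compare it with cylinders of successively smaller height.

*Proof of Theorem 2.* The occupation law in the case $[1:-1]$ is that of $[1:1]$, conditioned on the absence of an occupied path of free nodes between the two halves of the boundary. This event is decreasing, so $W\ge0$ by (b).

For the upper bound, let $Q_\ell$ be the measure on a rectangle of $L$ columns and $\ell$ rows, with bottom side $-$ and the other three sides $+$. Let $X$ be the greatest height reached by a non-plus path from the bottom. It is a decreasing function of the spins. We claim that, for a large constant $C_2$,

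$$
Q_\ell(X>\ell/2)\le CL(\ln L)^3/\ell^2\quad\text{if}\quad \ell_0\equiv C_2L^{1/2}(\ln L)^{3/2}\le\ell\le L .\tag{18}
$$

Close the rectangle into a $[1:-1]$ cylinder by inserting the slab on which $h_0$ is defined, and let $G=\{h_0\le\ell/4\}$. In the range (3), $P(G)\to P(U_+\le1/4)=1/16$. Hence some $C_2$ ensures $P(G)\ge1/20$ for all large $L$ and all $\ell$ in (18). Otherwise we could extract a sequence in the range (3) that violates this limit.

Every configuration of the slab is below the all-plus one, so (a) gives $Q_\ell(X>\ell/2)\le P(X>\ell/2\mid G)$. A non-plus path from the bottom lies below $\gamma_+$. Outside a negligible event, $G$ and $X>\ell/2$ thus force $\gamma_+$ to have extent at least $\ell/5$. Lemma 2 now proves (18).

Put $\ell'=\lceil\ell/2\rceil$. Reveal the nodes above height $\ell'$ and the non-plus clusters that meet them. If $X\le\ell'$, these clusters miss the bottom. The remaining measure then has a plus ceiling and dominates $Q_{\ell'}$, by (a). Hence

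$$
Q_\ell(X>t)\le Q_\ell(X>\ell')+Q_{\ell'}(X>t).
$$

Iterate from $\ell=L/2$ until $\ell\le2t$. The bounds (18) form a geometric series, so $Q_{L/2}(X>t)\le CL(\ln L)^3/t^2$ for $t\ge\ell_0$. Integration over $t$ gives $\langle X\rangle\le CL^{1/2}(\ln L)^{3/2}$.

In the box, reveal the lower half and the non-plus clusters that meet it. Given the lower half, the upper half dominates $Q_{L/2}$. The revealed region therefore rises by at most $\langle X\rangle+1$ rows on average. The rest is a plus domain, in which (b) makes every vacancy probability no larger than in the $[1:1]$ box. The upper half thus contributes at most $\langle X\rangle+1$ to $W$. The lower half contributes the same by symmetry, which proves (7). ∎

These results show that the first-order exponent $x$ depends on the lateral boundaries. Reference [5] describes its boundary spins as fixed, half to $+1$ and half to $-1$. If this refers to two walls with periodic sides, Theorem 1 proves the reported value $x=1$ and supplies the amplitude. If it refers to the box, Theorem 2 gives $x\le1/2$, and the slope measured for $L\le96$ cannot be asymptotic.

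Theorem 1 also provides tests with no adjustable parameter. At mid-height the disordered phase occurs with probability $1/2$. The thermal variance of the film thickness equals half its squared mean, so the thickness does not concentrate as $L\to\infty$. For large $s$ one has $\Phi(s)\simeq1/s$. On the ordered side of the scaling window this gives $W\simeq T^*/[(\Delta^*-\Delta)L]$, independently of $M$ and of the density jump.

In summary, we have determined the leading finite-size behavior of the interfacial adsorption on a cylinder along the entire first-order line of the square-lattice Blume–Capel model, including its amplitude, profile, distribution and scaling function. We have also shown that pinning the interface destroys the linear law. Field theory [6] and the Potts result [10] suggest that the power $1/2$ in (7) is exact, but we have not proved a matching lower bound. The infinite-volume exponent $\omega=1/3$, the tricritical point and the random-bond model, all studied numerically in Ref. [5], are not covered by our theorems.
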